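\documentclass[aps,prx,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\rr}{{\bf r}}
\newcommand{\nn}{\hat{\bf n}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}
\title{Temperature laws of rotational decoherence due to thermal photon scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thermal photons destroy orientational superpositions of a small dielectric ellipsoid at a rate proportional to $T^7$. We determine which low-temperature laws can occur for a lossless, nondispersive dielectric body, using the full Maxwell equations at arbitrary contrast. The rate either vanishes identically or behaves as $T^{2n+7}$ with an integer $n\ge0$. For a homogeneous cube, where the first Born approximation gives $T^{15}$, we show that the true law is $T^{11}$ at every permittivity above one. We then show that the exponent has no upper limit. For any such permittivity and any odd $p\ge9$, there is a connected body made of that one material whose rate is asymptotic to a positive multiple of $T^p$ for every pair of distinct orientations. The body has no rotational symmetry, and its inertia tensor can be fixed at an anisotropic value independent of $p$.
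\end{abstract}

\maketitle
\textbf{keywords}: Rotational decoherence, Thermal photon scattering, Multipole expansion, Homogenization

\section{Introduction}

A superposition of two orientations of a rigid body survives only as long as the environment cannot tell them apart \cite{Schlosshauer}. This limits the use of levitated rotors in interferometry and sensing \cite{Review}. Blackbody radiation is present even in a perfect vacuum, so it is natural to ask how well the shape of a rotor can hide its orientation from thermal photons.

The collisional master equation for orientations was developed in \cite{Zhong,Stickler,Carlesso}. For a dielectric ellipsoid in the dipole approximation, the rate is proportional to $T^7$ \cite{Zhong,Naeij}. Naeij and Moeini \cite{Cube} recently treated a cube, for which the dipole rate vanishes, and obtained $T^{15}$ in the first Born approximation. They pointed out that internal fields might produce a lower power, and they left the asymptote at finite contrast open. Pedernales, Cosco and Plenio \cite{Pedernales} used spherical designs to suppress rotational dephasing by distant static sources to any order. Their coupling is linear in the density of the body, whereas photon scattering depends nonlinearly on the shape. The closest cancellation results for such a nonlinear response concern electrostatic polarization tensors of coatings made of several tuned materials \cite{Ammari}, including two-dimensional coatings without symmetry \cite{Deng}.

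In this paper, we make neither the dipole nor the Born approximation. We show that the low-temperature exponent is always an odd integer, at least $7$. We answer the question of \cite{Cube}: the exponent of the cube is $11$ at every permittivity $\varepsilon>1$. Our main result is that every odd exponent from $9$ on is attained by a connected rotor made of one given material. By comparison, a finite symmetry group guarantees no more than $T^{15}$ through its selection rules. The rotors we obtain are porous, and their mass distribution need not be close to spherical.

Section II expresses the rate through the reactance matrix. Section III derives the general law and treats symmetric bodies, the cube, and rotors with a prescribed exponent. Section IV discusses the results and their limits.

\section{Formalism}

We use the model of \cite{Zhong,Naeij,Cube}. Collisions are independent, elastic and recoil-free, and the body is nonmagnetic with a real, frequency-independent permittivity. It rotates about the origin and lies in the ball $B=\{|\x|<a\}$. Fix $\varepsilon>1$ and put $b=\varepsilon-1$. A homogeneous body $D$ has susceptibility $\chi=b\,1_D$. As an intermediate tool, we also allow real symmetric matrix fields with $0\le\chi(\x)\le b$. Throughout, ``const'' depends only on $\varepsilon$.

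The coherence between two orientations related by a rotation $R$ decays at the rate
\begin{equation}\label{rate}
\Lambda_R=c\int_0^\infty\frac{k^2\dd k}{(2\pi)^3}\,\bar n(k)\,\frac12\sum_{\rm pol}\iint\dd\nn\,\dd\nn'\,|f_R-f|^2
=\frac{c}{4\pi}\int_0^\infty\dd k\,\bar n(k)\,\|S_R-S\|_\HS^2 .
\end{equation}
Here $\bar n=(e^{k/k_T}-1)^{-1}$, $k_T=k_BT/\hbar c$, and $f$ is the scattering amplitude. The matrix $S=1+ikf/2\pi$ acts on transverse fields ${\bf g}(\nn)$ on the unit sphere, and HS denotes the Hilbert--Schmidt norm. A subscript $R$ refers to the rotated body, and we write $\delta S=S_R-S$, and likewise for other matrices.

We obtain $S$ from the standard volume integral equation \cite{Colton}. Define the following operators, with values in $L^2(B;\mathbb C^3)$:
\begin{equation}
(U{\bf g})(\x)=\frac1{4\pi}\int\dd\nn\,e^{ik\nn\cdot\x}{\bf g}(\nn),\qquad
(G{\bf p})(\x)=(k^2+\nabla\dv)\int_B\frac{\cos k|\x-\y|}{4\pi|\x-\y|}\,{\bf p}(\y)\,\dd\y .
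\end{equation}
For real $k$ we have $\|U\|_\HS^2=|B|/2\pi$, and the outgoing Green operator is $G+ik^3UU^\dagger$. We split
\begin{equation}
G=-P+C,\qquad C=\sum_{j\ge1}k^{2j}C_j ,
\end{equation}
where $P$ is the orthogonal projection onto gradients in $L^2(\mathbb R^3)$, compressed to $B$. Thus $0\le P\le1$. The kernel of $C$ is bounded by a numerical multiple of $|k|^2e^{2a|{\rm Im}\,k|}/|\x-\y|$, so $C$ and all $C_j$ are Hilbert--Schmidt. The static response
\begin{equation}
M=(1+\chi P)^{-1}\chi=\chi^{1/2}(1+\chi^{1/2}P\chi^{1/2})^{-1}\chi^{1/2}
\end{equation}
satisfies $0\le M\le b$. Solving the integral equation gives
\begin{equation}\label{K}
S=\frac{1+iK}{1-iK},\qquad K=k^3U^\dagger(1-\chi G)^{-1}\chi\,U=k^3U^\dagger(1-MC)^{-1}MU .
\end{equation}
The reactance matrix $K$ is self-adjoint for real $k$. By the analytic Fredholm theorem it is meromorphic in $k$, and its poles form a discrete set that does not affect Eq.~(\ref{rate}). There is a wavenumber $k_0={\rm const}/a$ such that $b\|C\|\le1/2$ for complex $|k|\le k_0$. On this disc,
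\begin{equation}\label{series}
K=\sum_{j\ge0}k^{j+3}K_j,\qquad \|K\|_\HS\le{\rm const}.
\end{equation}

Let ${\bf g}_\mu$ be the orthonormal electric (E) and magnetic (M) multipole modes built from real spherical harmonics $Y_{lm}$, $l\ge1$. Put $z=k^2$. With suitable phases,
\[
U{\bf g}_\mu=k^{d_\mu}{\bf u}_\mu(\x;z),
\]
where $d_\mu=l-1$ for E modes and $d_\mu=l$ for M modes. The coefficient of $z^s$ in ${\bf u}_\mu$ is a real polynomial of degree $d_\mu+2s$. For E modes,
\begin{equation}\label{cl}
{\bf u}_\mu(\x;0)=c_l\nabla(|\x|^lY_{lm}),\qquad c_l^2=\frac{l+1}{l\,[(2l+1)!!]^2},
\end{equation}
and for M modes ${\bf u}_\mu(\x;0)$ is a nonzero multiple of $\x\times\nabla(|\x|^lY_{lm})$. Therefore
\begin{equation}\label{kappa}
K_{\mu\nu}=k^{3+d_\mu+d_\nu}\kappa_{\mu\nu}(z),\qquad
\kappa_{\mu\nu}=\langle{\bf u}_\mu,(1-\chi G)^{-1}\chi\,{\bf u}_\nu\rangle .
\end{equation}
It follows that $K_j$ belongs to the finite-dimensional space $\mathcal K_j$ of real symmetric matrices whose entries vanish unless $j-d_\mu-d_\nu\in\{0,2,4,\dots\}$. Under rotations, $\mathcal K_j$ contains only angular momenta $J\le j+2$. The value $J=j+2$ occurs only in E--E blocks with $d_\mu+d_\nu=j$, where the entries are the static quantities $\langle{\bf u}_\mu,M{\bf u}_\nu\rangle$.

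\section{Thermal Photon Scattering}

\subsection{Calculation of $\Lambda_R$}

If all $\delta K_j$ vanish, analytic continuation gives $\delta K\equiv0$, and $\Lambda_R=0$ at every temperature. Otherwise, let $n$ be the first index with $\delta K_n\ne0$. Equation~(\ref{series}), the Schwarz lemma and the identity
\[
\delta S=2i(1-iK_R)^{-1}\delta K\,(1-iK)^{-1}
\]
give, for $0<k\le k_0$,
\begin{equation}\label{dS}
\|\delta S\|_\HS\le{\rm const}\,(k/k_0)^{n+3}.
\end{equation}

Resonances do not spoil this bound for $k>k_0$. Put $A=M^{1/2}(C+ik^3UU^\dagger)M^{1/2}$, so that
\[
S-1=2ik^3U^\dagger M^{1/2}(1-A)^{-1}M^{1/2}U,\qquad \|A\|_\HS\le{\rm const}\,(ka)^3 .
\]
Write $A$ as an operator of norm at most $1/2$ plus one of rank at most $4\|A\|_\HS^2$. Outside a subspace of at most that dimension, $S-1$ then agrees with an operator of Hilbert--Schmidt norm at most $4bk^3\|U\|_\HS^2$. Since $\|S-1\|\le2$, we get $\|S-1\|_\HS^2\le{\rm const}\,(ka)^6$. Hence Eq.~(\ref{dS}) holds for almost all $k>0$.

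We now insert $\delta S=2ik^{n+3}\delta K_n+O(k^{n+4})$ into Eq.~(\ref{rate}), rescale $k$ by $k_T$, and use dominated convergence. Writing $\simeq$ when the ratio of the two sides tends to one as $T\to0$, we obtain
\begin{equation}\label{law}
\boxed{\ \Lambda_R\simeq\frac c\pi\,(2n+6)!\,\zeta(2n+7)\,\|\delta K_n\|_\HS^2\;k_T^{2n+7}\ }
\end{equation}
Equation~(\ref{dS}) also gives a bound valid at \emph{every} temperature, with a constant independent of the shape and of $n$:
\begin{equation}\label{uniform}
\Lambda_R\le{\rm const}\;ck_0\,(2n+6)!\,(k_T/k_0)^{2n+7}.
\end{equation}

For $n=0$ only the E1--E1 block contributes, and $K_0=\alpha/6\pi\varepsilon_0$, where $\alpha$ is the polarizability tensor. A rotation by $\omega$ about the third principal axis gives
\[
\Lambda_R\simeq\frac{6!\,\zeta(7)\,c}{18\pi^3\varepsilon_0^2}\,k_T^7\,(\alpha_1-\alpha_2)^2\sin^2\omega .
\]
This is the law of \cite{Zhong,Naeij}, with the normalization of \cite{Cube}. The prefactor printed in \cite{Naeij} is larger by $4\pi^3$.

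\subsection{Effect of symmetry and of the mass distribution on $\Lambda_R$}

Each $K_j$ is invariant under the symmetry group of the body. The lowest nonzero angular momentum containing an invariant vector is $J=3$, $4$ and $6$ for the tetrahedral, octahedral and icosahedral rotation groups, respectively. Because $\mathcal K_j$ contains only $J\le j+2$, such bodies have
\begin{equation}\label{sym}
\Lambda_R=O(T^9),\qquad O(T^{11}),\qquad O(T^{15}),
\end{equation}
respectively. Every other finite rotation group has an invariant at $J=2$. This selection rule therefore stops at $T^{15}$.

The mass distribution imposes a restriction in the opposite direction. For a homogeneous body, $M=(b^{-1}+P_D)^{-1}$ on $L^2(D)$, where $P_D$ is $P$ compressed to $D$. Thus $b/\varepsilon\le M\le b$. The M1--M1 block of $K_2$ is proportional to the quadratic form $\langle{\bf e}\times\x,M\,{\bf e}\times\x\rangle$, while the moment of inertia about ${\bf e}$ is proportional to $\int_D|{\bf e}\times\x|^2$. If the principal moments satisfy
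\begin{equation}\label{nogo}
I_{\max}>\varepsilon I_{\min},
\end{equation}
this block takes different values on the two corresponding axes. The exponent is then at most $11$ for any rotation that carries one axis to the other.

\subsection{The dielectric cube}

Let $D$ be a cube of edge $L$, centered at the origin and aligned with the axes. By Eq.~(\ref{sym}), $K_0$ and $K_1$ are isotropic. The anisotropic part of $K_2$ has $J=4$, so it lies in the static E2--E2 and E1--E3 blocks. These are fixed by three electrostatic coefficients:
\begin{equation}
\alpha_e=\langle\nabla u_e,M\nabla u_e\rangle,\qquad
\alpha_t=\langle\nabla u_t,M\nabla u_t\rangle,\qquad
\beta=\langle\nabla x_3,M\nabla u_3\rangle,
\end{equation}
where $u_e=x_1^2-x_2^2$, $u_t=2x_1x_2$ and $u_3=x_3(5x_3^2-3|\x|^2)/2$.

On the unit sphere, the squared norms of $u_e$ and $u_t$ are $16\pi/15$, and those of $x_3$ and $u_3$ are $4\pi/3$ and $4\pi/7$. By Eq.~(\ref{cl}), the E2--E2 block has the eigenvalue $\alpha_e/160\pi$ twice and $\alpha_t/160\pi$ three times. Its traceless part has squared norm $\frac65(\alpha_t-\alpha_e)^2/(160\pi)^2$. The E1--E3 block and its transpose together have squared norm $6c_1^2c_3^2\beta^2\cdot21/16\pi^2=\beta^2/4725\pi^2$.

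The cubic invariant with $J=4$ is unique up to scale. It is the traceless part of $\sum_i{\bf e}_i^{\otimes4}$, whose overlap with its rotated copy is $\sum_{ij}R_{ij}^4-9/5$. A unit vector $v$ of this type therefore has $\|\delta v\|^2=\frac53(3-\sum_{ij}R_{ij}^4)$, and
\begin{equation}\label{dK2}
\|\delta K_2\|_\HS^2=\frac1{\pi^2}\left[\frac{(\alpha_t-\alpha_e)^2}{12800}+\frac{\beta^2}{2835}\right]\Big(3-\sum_{ij}R_{ij}^4\Big).
\end{equation}

It remains to show that the bracket never vanishes. We use trial fields, in the manner of the Dirichlet and Thomson principles \cite{Polya}. Take $L=2$, let $u$ be $u_e$ or $u_t$, and put ${\bf f}=\nabla u$ on $D$. In both cases $m_0=\|{\bf f}\|^2=64/3$.

If a gradient field on $\mathbb R^3$ equals ${\bf f}$ on $D$ and has squared norm $W$, the Cauchy--Schwarz inequality gives $P_D\ge|{\bf f}\rangle\langle{\bf f}|/W$. Likewise, a divergence-free extension with squared norm $W'$ gives $1-P_D\ge|{\bf f}\rangle\langle{\bf f}|/W'$. Inverting these inequalities, we have
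\begin{equation}\label{var}
\frac{m_0}{b^{-1}+1-m_0/W'}\le\langle{\bf f},M{\bf f}\rangle\le\frac{m_0}{b^{-1}+m_0/W}.
\end{equation}
With $\rho=\max(1,|x_1|,|x_2|,|x_3|)$, we choose the extensions
\[
\nabla(\rho^{-5}u)\qquad\text{and}\qquad-\tfrac13\curl(\rho^{-5}\,\x\times\nabla u).
\]
Just outside a face with normal $\nn$, they equal $\nabla u-5u\nn$ and $\nabla u+\frac53{\bf t}$, where ${\bf t}=\x\,\partial_nu-\nabla u$. They are homogeneous of degree $1$ inside the cube and of degree $-4$ outside, so each radial integral gives a factor $1/5$. Using $\oint|\nabla u|^2=5m_0$, $\oint u\,\partial_nu=m_0$ and $\oint{\bf t}\cdot\nabla u=-3m_0$, we find
\begin{equation}
W=5\oint_{\partial D}u^2,\qquad W'=\frac59\oint_{\partial D}|{\bf t}|^2 .
\end{equation}
The four side faces and the two faces $x_3=\pm1$ contribute
\[
\oint u_e^2=4\cdot\frac{32}{15}+2\cdot\frac{32}{45}=\frac{448}{45},\qquad
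\oint|{\bf t}|^2\Big|_{u=u_t}=4\cdot\frac{464}{45}+2\cdot\frac{32}{3}=\frac{2816}{45}.
\]
Thus $m_0/W=3/7$ for $u_e$, and $1-m_0/W'=17/44$ for $u_t$. Since $17/44<3/7$, Eq.~(\ref{var}) separates $\alpha_t$ from $\alpha_e$ at every contrast. Restoring $m_0=2L^5/3$ and using Eqs.~(\ref{law}) and (\ref{dK2}), we obtain the following result.

\medskip\noindent\textbf{Theorem 1.} \emph{For a homogeneous cube with any $\varepsilon>1$,}
\begin{equation}\label{cube}
\Lambda_R\simeq\frac{\zeta(11)\,c}{\pi^3}\left[\frac{567}{2}(\alpha_t-\alpha_e)^2+1280\,\beta^2\right]\Big(3-\sum_{ij}R_{ij}^4\Big)\,k_T^{11},
\end{equation}
\emph{where}
\begin{equation}
\alpha_t-\alpha_e\ \ge\ \frac{26\,b^2L^5}{3(44+17b)(7+3b)}\ >0 .
\end{equation}
\emph{The exponent is exactly $11$ unless $R$ is a symmetry of the cube, in which case $\Lambda_R=0$.}
\medskip

The angular factor is the one found in \cite{Cube}, but the power is different. To first order in $b$ we have $M=b$, which gives $\alpha_t=\alpha_e$ and $\beta=0$. At weak contrast, Eq.~(\ref{cube}) is thus of order $b^4L^{10}k_T^{11}$ and is missed by the first Born approximation. It exceeds the Born term, of order $b^2L^{14}k_T^{15}$, when $Lk_T\ll\sqrt b$.

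\subsection{Rotors with a prescribed exponent}

We now go beyond Eq.~(\ref{sym}). Choose any $\varepsilon_*\in(1,\varepsilon)$ and define
\begin{equation}\label{theta}
\theta_-=\frac{3\varepsilon(\varepsilon_*-1)}{(\varepsilon_*+2\varepsilon)(\varepsilon-1)},\qquad
\theta_+=\frac{(\varepsilon_*-1)(\varepsilon+2)}{(\varepsilon_*+2)(\varepsilon-1)} .
\end{equation}
These satisfy $0<\theta_-<\theta_+<1$. They are the extreme filling fractions at which a mixture of the material with vacuum can have the isotropic permittivity $\varepsilon_*$ \cite{HS}. The freedom between them lets us choose the mass distribution separately from the optical response.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\theta(\x)$ be measurable on $B$, with values in a compact subinterval of $(\theta_-,\theta_+)$ and with $\int_B\theta\,\x\,\dd\x=0$. For all integers $n\ge1$ and $N\ge2$ there is a homogeneous body $D\subset B$ of permittivity $\varepsilon$ with the following properties.}
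\begin{enumerate}
\item[(i)] \emph{$D$ is a finite union of rectangular blocks and has connected interior.}
\item[(ii)] \emph{$\int_Dq=\int_B\theta q$ for every polynomial $q$ of degree at most $N$. In particular, the center of mass is the origin, and the inertia tensor is that of the profile $\theta$.}
\item[(iii)] \emph{For every rotation $R\ne1$, $\Lambda_R\simeq A(R)\,T^{2n+7}$ with $A(R)>0$.}
\end{enumerate}

Let $V$ be the orthogonal complement of the rotation-invariant elements in $\mathcal K_0\oplus\dots\oplus\mathcal K_n$. Let $F(\chi)\in V$ be the projection of $(K_0,\dots,K_n)$ onto $V$. The map $F$ is analytic in $\chi\in L^\infty$, commutes with rotations, and vanishes for the uniform ball $\chi_*=\varepsilon_*-1$. Steps 1--3 show that graded anisotropic balls near $\chi_*$ realize all small values of $F$. Steps 4--6 replace such a ball by a body made of one material.

\subsubsection*{Step 1. Expansion about the uniform ball}

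Let $X$ be the space of smooth real symmetric matrix fields with compact support in $B$. For $\eta\in X$, the resolvent expansion of Eq.~(\ref{kappa}) reads
\begin{equation}\label{expand}
\kappa_{\mu\nu}(\chi_*+\eta)=\kappa_{\mu\nu}(\chi_*)+\langle{\bf E}_\mu,\eta{\bf E}_\nu\rangle+\langle{\bf E}_\mu,\eta\,\Gamma\eta{\bf E}_\nu\rangle+O(\eta^3),
\end{equation}
where ${\bf E}_\mu=(1-\chi_*G)^{-1}{\bf u}_\mu$ and $\Gamma=(1-\chi_*G)^{-1}G$. We treat all terms as power series in $z$. Accordingly,
\[
F(\chi_*+\eta)=F_1(\eta)+Q(\eta,\eta)+O(\eta^3),
\]
with $F_1$ linear and $Q$ symmetric and bilinear.

The fields ${\bf E}_\mu$ are the interior Mie fields $A_\mu(z)\,{\bf u}_\mu(\x;\varepsilon_*z)$. Here $A_\mu(0)=(2l+1)/(l\varepsilon_*+l+1)$ for E modes and $A_\mu(0)=1$ for M modes. So their Taylor coefficients are polynomials in $\x$, they satisfy $(\nabla^2+\varepsilon_*z){\bf E}_\mu=0$, and the fields ${\bf E}_\mu(\x;0)$ are linearly independent.

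The linear term depends only on the $O(n^3)$ moments of $\eta$ of degree at most $n$, while $\dim V$ grows at least as $n^4$. For large $n$ it cannot be onto, and we must use $Q$.

We also need the singularity of $\Gamma$. For a smooth source ${\bf p}$ compactly supported in $B$, both $\Gamma(z){\bf p}$ and $\varepsilon_*^{-1}G(\varepsilon_*z){\bf p}$ solve
\[
\curl\curl{\bf w}-\varepsilon_*z{\bf w}=z{\bf p},\qquad\varepsilon_*\dv{\bf w}=-\dv{\bf p}\qquad\text{in }B.
\]
The kernel of $\Gamma(z)-\varepsilon_*^{-1}G(\varepsilon_*z)$ therefore solves the homogeneous Helmholtz equation in $\x$, and by symmetry also in $\y$. By elliptic regularity, its Taylor coefficients in $z$ are smooth on $B\times B$.

\subsubsection*{Step 2. Every component of $Q$ has infinite rank}

\noindent\textbf{Lemma 1.} \emph{If $\varphi\ne0$ is a linear functional on $V$, the form $\varphi\circ Q$ does not vanish on any subspace of $X$ of finite codimension.}

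\medskip\noindent\emph{Proof.} Let $[\,\cdot\,]_0$ denote the coefficient of $z^0$. We can write $\varphi=[\sum c_{\mu\nu}(z)\kappa_{\mu\nu}(z)]_0$, where $c_{\mu\nu}=c_{\nu\mu}$ are finitely many polynomials in $1/z$, not all zero. Define
\[
\Phi(\x,\y;z)=\sum_{\mu\nu}c_{\mu\nu}(z)\,{\bf E}_\mu(\x;z)\,{\bf E}_\nu(\y;z)^{\mathsf T}.
\]
On perturbations that are scalar functions times ${\bf v}{\bf v}^{\mathsf T}$ and ${\bf w}{\bf w}^{\mathsf T}$, with constant vectors ${\bf v}$ and ${\bf w}$, the form $\varphi\circ Q$ has the kernel $[({\bf v}\cdot\Phi{\bf w})({\bf v}\cdot\Gamma{\bf w})]_0$.

Suppose that the form vanishes on a subspace of finite codimension. Then it has finite rank, so it is a finite sum of products of functionals $\varphi(Q(\cdot,\eta))$. These have smooth densities, so the kernel is smooth on $B\times B$. By Step 1, it remains smooth when $\Gamma$ is replaced by $G(\varepsilon_*z)$.

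Rename $\varepsilon_*z$ as $z$, and put $\rr=\x-\y$ and $r=|\rr|$. For $r\neq0$, the kernel of $4\pi G$ is $\gamma_1\mathbb I+\gamma_2\,\rr\rr^{\mathsf T}$, with
\begin{equation}
\gamma_1=-\sum_{j\ge0}\frac{(2j-1)^2}{(2j)!}(-z)^jr^{2j-3},\qquad
\gamma_2=\sum_{j\ge0}\frac{(2j-1)(2j-3)}{(2j)!}(-z)^jr^{2j-5}.
\end{equation}
Our smooth kernel is thus a polynomial divided by $r^5$. That polynomial must be zero, since otherwise the lowest Taylor terms at $\x=\y$ would express $r$ as a rational function of $\rr$. With the matrices $N_i=[\gamma_i\Phi]_0$, this means that
\[
({\bf v}\cdot N_1{\bf w})({\bf v}\cdot{\bf w})+({\bf v}\cdot N_2{\bf w})({\bf v}\cdot\rr)({\bf w}\cdot\rr)=0\qquad\text{for all }{\bf v},{\bf w}.
\]
The polynomial ${\bf v}\cdot{\bf w}$ is irreducible, so it divides ${\bf v}\cdot N_2{\bf w}$. Hence, for some scalar $\lambda(\x,\y)$,
\begin{equation}\label{N12}
N_2=-\lambda\,\mathbb I,\qquad N_1=\lambda\,\rr\rr^{\mathsf T}.
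\end{equation}

Fix $\y$, and let $\Phi_j$ be the coefficient of $z^{-j}$ in $\Phi$, a polynomial in $\rr$. The Helmholtz equation gives $\Phi_j=(-\nabla^2)^j\Phi_0$ for $j\ge0$. Therefore
\[
N_1=-r^{-3}\sum_j\frac{(2j-1)^2}{(2j)!}r^{2j}\nabla^{2j}\Phi_0,\qquad
N_2=r^{-5}\mathcal L\Phi_0,\qquad
\mathcal L=\sum_j\frac{(2j-1)(2j-3)}{(2j)!}r^{2j}\nabla^{2j}.
\]
Polynomials are spanned by the products $r^{2s}h_l$, with $h_l$ harmonic and homogeneous of degree $l$. Since $\nabla^2(r^{2s}h_l)=4s(s+l+\frac12)r^{2s-2}h_l$, each product is an eigenfunction of $\mathcal L$. By the Chu--Vandermonde identity, the eigenvalue is
\begin{equation}
3\;{}_2F_1\big(-s,-s-l-\tfrac12;-\tfrac32;1\big)=\frac{3\,(s+l-1)_s}{(-3/2)_s},
\end{equation}
where $(\cdot)_s$ is the rising factorial. It vanishes only for $(s,l)=(1,0)$. The null space of $\mathcal L$ is thus spanned by $r^2$.

By Eq.~(\ref{N12}), the traceless part of $\Phi_0$ is $r^2Z$ with a constant matrix $Z$. The traceless part of $N_1$ is then $-4Z/r$, and it must equal $\lambda(\rr\rr^{\mathsf T}-r^2\mathbb I/3)$ for all directions of $\rr$. This forces $Z=0$ and $\lambda=0$. Now $N_2=0$ gives $\Phi_0=\sigma r^2\mathbb I$ with constant $\sigma$, and $N_1=-4\sigma\mathbb I/r=0$ gives $\sigma=0$.

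So $\Phi_j=0$ for all $j\ge0$ and all $\y$. However, let $z^{-j}$ be the highest power of $1/z$ in the $c_{\mu\nu}$. Then $\Phi_j$ is a nontrivial combination of the linearly independent products ${\bf E}_\mu(\x;0){\bf E}_\nu(\y;0)^{\mathsf T}$, which is a contradiction. \hfill$\square$

\subsubsection*{Step 3. Graded balls realize every small value of $F$}

We look for a zero of $Q$ at which its derivative is onto. Such regular zeros are the standard tool for second-order open mapping theorems in control theory \cite{Agrachev}. Here, averaging over rotations rules out any obstruction from the sign of $Q$.

\medskip\noindent\textbf{Lemma 2.} \emph{For every subspace $Y\subset X$ of finite codimension, the set $\{Q(\eta,\eta):\eta\in Y\}$ is dense in $V$.}

\medskip\noindent\emph{Proof.} We use only three facts: $Q$ commutes with rotations, $V$ has no nonzero invariant vector, and Lemma 1 holds. They pass to quotients of $V$ by invariant subspaces, so we can use induction on $\dim V$. The case $V=0$ is trivial.

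Let $\mathcal C_Y$ be the closure of the set in question, and let $\mathcal A$ be the intersection of the cones $\mathcal C_Y$ over all $Y$ of finite codimension. By Lemma 1, any finitely many of these cones share a unit vector. Compactness gives $\mathcal A\ne\{0\}$.

For $\eta\in Y$, the subspace $Y'=\{\eta'\in Y:Q(\eta,\eta')=0\}$ has finite codimension, and $Q(\eta,\eta)+\mathcal C_{Y'}\subset\mathcal C_Y$. Hence
\begin{equation}\label{cone}
\mathcal C_Y+\mathcal A\subset\mathcal C_Y .
\end{equation}
So $\mathcal A$ is a closed, convex, rotation-invariant cone. For $v\in\mathcal A$, the average of the orbit of $v$ is invariant and hence zero. This average lies in the relative interior of the convex hull of the orbit, so $-v\in\mathcal A$. Thus $\mathcal A$ is a nonzero invariant subspace. By induction, the image of $\mathcal C_Y$ is dense in $V/\mathcal A$, and Eq.~(\ref{cone}) gives $\mathcal C_Y=V$. \hfill$\square$
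\medskip

By Lemma 2, we can successively choose $\eta_0,\dots,\eta_{\dim V}\in\ker F_1$ such that $Q(\eta_i,\eta_j)=0$ for $i\ne j$, and such that the vectors $Q(\eta_i,\eta_i)$ are the vertices of a simplex with $0$ in its interior. After rescaling each $\eta_i$ by a positive factor, these vectors sum to zero. Then $\hat\eta=\sum_i\eta_i$ satisfies $Q(\hat\eta,\hat\eta)=0$, and the vectors $Q(\hat\eta,\eta_i)=Q(\eta_i,\eta_i)$ span $V$.

For $\eta$ in the span of the $\eta_i$, the function
\[
t^{-2}F(\chi_*+t\eta)=Q(\eta,\eta)+O(t)
\]
is analytic in $(t,\eta)$. We apply the implicit function theorem at $(0,\hat\eta)$ and then fix a small $t>0$. This gives a continuous family $\chi_v$, defined for $v$ near $0$ in $V$, with
\begin{equation}\label{section}
F(\chi_v)=v .
\end{equation}
By taking $t$ small, we make $\sup_v\|\chi_v-\chi_*\|_\infty$ as small as we wish.

\subsubsection*{Step 4. Choice of the leading anisotropy}

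Let $v_*\in\mathcal K_n$ have only the E1--E$(n+1)$ block $\sum_{i=1}^3\sigma_i\,{\bf e}_i\otimes Y_i$ and its transpose. The $\sigma_i$ are small, distinct positive numbers, and the $Y_i$ are orthonormal harmonics of degree $n+1$. This block couples inequivalent representations, so $v_*\in V$.

A rotation that fixes $v_*$ preserves $\sum_i\sigma_i^2{\bf e}_i{\bf e}_i^{\mathsf T}$. It is therefore the identity or a half-turn about a coordinate axis, and it maps $Y_1$ to $\pm Y_1$. No half-turn acts as a scalar on harmonics of positive degree, so we can choose $Y_1$ outside the eigenspaces of all three. Then only the identity fixes $v_*$. By Eq.~(\ref{law}), any body with $F=v_*$ has property (iii).

\subsubsection*{Step 5. Homogenization}

Anisotropic media have been approximated by fine isotropic mixtures in the theory of cloaking \cite{Greenleaf,Ghosh}. We use two standard facts about H-convergence, the convergence of permittivities to an effective permittivity. They are due to Murat and Tartar and to Lurie and Cherkaev; see \cite{Tartar} and Chapters 1 and 2 of \cite{Allaire}.

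\medskip\noindent(H1) The symmetric matrix fields with $1\le\epsilon(\x)\le\varepsilon$ are sequentially compact under H-convergence. The limit on an open subset depends only on the sequence on that subset, and convergence in $L^1$ implies H-convergence. Suppose that $\epsilon_j$ H-converges to $\epsilon$ and that ${\bf e}_j\rightharpoonup{\bf e}$ in $L^2$, with $\curl{\bf e}_j$ and $\dv(\epsilon_j{\bf e}_j)$ independent of $j$. Then $\epsilon_j{\bf e}_j\rightharpoonup\epsilon{\bf e}$.

\medskip\noindent(H2) Let $0<\vartheta(\x)<1$ be measurable, and put $\lambda_+=1+b\vartheta$ and $\lambda_-=(1-\vartheta+\vartheta/\varepsilon)^{-1}$. Suppose that almost everywhere the eigenvalues $\lambda_i$ of $\epsilon(\x)$ lie in $[\lambda_-,\lambda_+]$ and satisfy
\[
\sum_i\frac1{\lambda_i-1}\le\frac1{\lambda_--1}+\frac2{\lambda_+-1},\qquad
\sum_i\frac1{\varepsilon-\lambda_i}\le\frac1{\varepsilon-\lambda_-}+\frac2{\varepsilon-\lambda_+}.
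\]
Then there are sets $D^j\subset B$ such that $1_{D^j}\to\vartheta$ weakly and $1+b\,1_{D^j}$ H-converges to $\epsilon$.
\medskip

For $\epsilon=\varepsilon_*\mathbb I$, all the inequalities in (H2) are strict precisely when $\theta_-<\vartheta<\theta_+$. They therefore hold for every pair $(\vartheta,\epsilon)$ uniformly close to $(\theta,\varepsilon_*\mathbb I)$.

Next we show that $F$ is continuous under H-convergence. Let $1+\chi_j$ H-converge to $1+\chi$, and fix ${\bf f}\in L^2(B)$. Put ${\bf p}_j=M_j{\bf f}$ and ${\bf e}_j={\bf f}-P{\bf p}_j$, so that ${\bf p}_j=\chi_j{\bf e}_j$. In $B$ we have
\[
\curl{\bf e}_j=\curl{\bf f},\qquad\dv[(1+\chi_j){\bf e}_j]=\dv{\bf f}.
\]
By (H1), every weak limit point ${\bf p}$ of the bounded sequence ${\bf p}_j$ satisfies ${\bf p}=\chi({\bf f}-P{\bf p})$, that is, ${\bf p}=M{\bf f}$. So $M_j\to M$ in the weak operator sense. By Eq.~(\ref{K}), each entry of $K_0,\dots,K_n$ is a finite sum of matrix elements of products $MC_{i_1}M\cdots C_{i_s}M$ between fixed polynomials. The $C_i$ are compact, so these matrix elements converge.

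\subsubsection*{Step 6. An exact solution made of one material}

Homogenization alone gives only approximate cancellation, which would not change the exponent. We make it exact by a fixed-point argument. Let $\Pi$ be the orthogonal projection in $L^2(B)$ onto the real polynomials of degree at most $N$, and define
\[
\Psi(\vartheta,\chi)=\big(F(\chi),\,\Pi(\vartheta-\theta)\big),\qquad\Psi(D)=\Psi(1_D,b\,1_D).
\]
Let $s=(v,q)$, with $v\in V$ and $q$ such a polynomial, range over a closed ball $\mathcal B$ of small radius $\tau$ about $s_*=(v_*,0)$. By Steps 3 and 5, each medium $(\theta+q,\chi_v)$ satisfies the hypothesis of (H2), and its value of $\Psi$ is $s$. We build a family of bodies $D_s$ in three stages, each of which changes $\Psi$ by at most $\tau/3$, uniformly in $s$.

First, take a finite continuous partition of unity $w_i(s)$ on $\mathcal B$, with $w_i$ supported near a point $s_i$. Cut $B$ into consecutive slabs $\Sigma_i(s)$ perpendicular to the $x_1$ axis, of thicknesses $2aw_i(s)$. Fill $\Sigma_i(s)$ with the medium belonging to $s_i$. For a fine partition, this patched medium is uniformly close to the medium belonging to $s$. Since $\Psi$ is Lipschitz in the supremum norm, it changes by at most $\tau/3$. The patched medium depends continuously on $s$ in $L^1$.

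Second, for each $i$ take sets $D_i^j$ from (H2) for the medium belonging to $s_i$, and put
\[
D^j(s)=\bigcup_i\big(D_i^j\cap\Sigma_i(s)\big).
\]
Let $s^j\to s$. By the compactness and locality in (H1), the media $D^j(s^j)$ converge to the patched medium of $s$, in the H-sense for the permittivity and weakly for the filling fraction. By Step 5 and the compactness of $\mathcal B$, the values $\Psi(D^j(s))$ converge to those of the patched media uniformly in $s$. We fix $j$ so that the error is at most $\tau/3$.

Third, take a cubic grid of spacing $h$ with a vertex at the origin, and keep the cells contained in $B$. Replace each $D_i^j$ by a union of these cells, with a volume error that tends to zero with $h$. In every cell, add square struts of thickness $h^2/a$ along all twelve edges. The struts form a connected frame whose volume tends to zero. Every nonempty intersection of a cell with a slab overlaps the struts parallel to $x_1$. The resulting body $D_s$ therefore has property (i). It differs from $D^j(s)$ by a set of uniformly small volume. Since $\Psi$ is continuous in $L^1$ and the family $D^j(s)$ is compact in $L^1$, the change in $\Psi$ is at most $\tau/3$ for small $h$.

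The map $s\mapsto\Psi(D_s)$ is continuous, and $|\Psi(D_s)-s|\le\tau$. Hence
\[
s\mapsto s_*+s-\Psi(D_s)
\]
maps $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point, and there $\Psi(D_s)=s_*$. The second component of this equation is property (ii). The first is $F=v_*$, which gives property (iii) by Step 4. This proves Theorem 2. \hfill$\square$
\medskip

As an example, take $\varepsilon=12$ and $\varepsilon_*=2$, so that $\theta_-=18/143$ and $\theta_+=7/22$. Let $\theta=0.31$ in the double cone $|x_3|>|\x|/2$ and $\theta=0.13$ elsewhere. Then
\begin{equation}
\frac{I_1}{I_3}=\frac{0.13\cdot\frac23+0.18\cdot\frac{19}{48}}{0.13\cdot\frac23+0.18\cdot\frac5{24}}=\frac{379}{298}\approx1.27 .
\end{equation}
Rotors with this same inertia ratio, the same mass and the same enclosing ball realize all the laws $T^9,T^{11},T^{13},\dots$. Equation~(\ref{uniform}) applies to all of them, so the higher exponent is not offset by a prefactor that grows with the fineness of the pores. By Eq.~(\ref{nogo}), some limit on the inertia ratio is unavoidable.

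\section{Conclusion}

For lossless, nondispersive dielectric rotors, the possible low-temperature exponents of the scattering decoherence rate are exactly $7,9,11,\dots$. The ellipsoid gives the first of these. The cube gives $11$ at every permittivity above one, because its two static quadrupole polarizabilities never coincide. Every odd value from $9$ on is attained, for all pairs of orientations at once, by a connected body of any one such material. Its mass can be distributed anisotropically, so orientations that differ markedly in their mechanical and gravitational properties can be hidden from long-wavelength photons to any finite order.

These results have limits. Theorem 1 reduces the coefficient for the cube to electrostatics and bounds it from below, but does not evaluate it in closed form. Theorem 2 is an existence result: it gives no estimate of the smallest feature size, and it assumes that the macroscopic permittivity applies at that size. Fabrication errors will in general restore a small $T^7$ term. Absorption and emission are outside the model, and emission decoheres even a sphere \cite{Schafer}. We do not know whether convex bodies can have arbitrarily large exponents.

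\end{document}
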